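# Time Delay Estimation at the Rate of Innovation: A Sampling Theorem for Infinite Pulse Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stream of pulses with $K$ unknown delays and gains in every interval of length $T$ has $2K/T$ degrees of freedom per unit time. Existing recovery methods reach this sampling rate when the stream is finite, repeats its delays periodically, or splits into non-overlapping pieces. In this paper we remove these assumptions. We show that one filter and one uniform sampler, at any rate above $2K/T$, allow recovery of every such infinite stream. The pulses may overlap, the delays may be arbitrarily close, and the filter may be time limited. Recovery uses linear least squares on a window of samples. The error decays exponentially with the window length, and the sensitivity to noise does not depend on the length of the stream. The same procedure recovers streams, such as Poisson streams, for which only the average density is bounded. The threshold is exact: at rate $2K/T$ all finite-energy streams are still determined, while bounded streams are not. As an application, we identify channels with infinitely many delay-Doppler paths at every density below the critical value $1/2$.

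## I. Introduction

Many signals in radar, ultrasound and wireless communications are weighted and delayed copies of a known pulse. Each copy is described by two numbers. Vetterli, Marziliano and Blu [2] called the number of such parameters per unit time the rate of innovation, and proposed that it should play the role of the Nyquist rate. They established this for periodic and finite streams, where Prony's method applies. An infinite stream is harder: its unknowns are all coupled through the sampling filter, so no finite block of samples forms a closed system.

Several ways around this difficulty have been proposed. Dragotti, Vetterli and Blu [3] use time-limited kernels and sample fast enough to isolate groups of pulses. With $K$ pulses per interval of length $T$ and B-spline kernels, this costs $2K$ times the rate of innovation [1]. Gedalyahu and Eldar [1] attain the rate $2K/T$ with overlapping pulses, provided that the same $K$ delays recur in every period. Later work allows the delays to change, but requires quiet intervals between bursts [4], or pulses confined to known time slots and a bank of mixers [5].

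A separate line of work concerns uniqueness. Classical gap theorems [6], [7] show that a sparse measure cannot have a long gap in its spectrum. Donoho [8] obtained uniqueness and stability bounds for infinite streams on a lattice. These results do not supply an efficient algorithm, and do not cover time-limited filters.

In this paper we treat infinite streams with no periodicity, quiet intervals, grid or minimal separation. Our main contribution is a local, stable, polynomial-time recovery method which works at every rate above the rate of innovation (Theorems 1 and 2). To our knowledge it is the first such method. We also show that a time-limited filter suffices (Theorem 3), and determine what happens at the rate of innovation itself (Theorem 4).

Our approach is to estimate, one point at a time, a meromorphic function whose poles are the delays. Each value is found by a regularized least-squares problem. Its error is controlled by any function of half the sampled bandwidth that vanishes at the nearby delays. Such a function is needed only in the analysis, and we show that a well-behaved one exists whenever the sampling rate exceeds the rate of innovation.

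Section II gives the signal model and Section III the sampling scheme. Recovery is developed in Section IV, and the minimal rate in Section V. Section VI discusses related work. Section VII applies the method to delay-Doppler channels.

## II. Signal Model and Problem Formulation

### A. Notations and definitions

Time is measured in sampling periods, so that the sampling rate is $1$. We write $G(\omega)=\int g(t)e^{-j\omega t}dt$, $\operatorname{sinc}u=(\sin u)/u$ and $\log^+r=\max(0,\log r)$. The letter $C$ denotes absolute constants and $C_\epsilon$ constants depending only on $\epsilon$. Both may change from line to line.

The space $PW_b$ consists of the $L_2$ functions bandlimited to $[-b,b]$, with the $L_2$ norm. They are entire, and for $b\le\pi$ they satisfy

$$|Q(w)|\le e^{b|\operatorname{Im}w|}\|Q\|. \tag{1}$$

### B. Signal model

We consider streams

$$x(t)=\sum_k a_k\,g(t-t_k), \tag{2}$$

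with complex gains $a_k$ and distinct real delays $t_k$ having no finite accumulation point. The known pulse $g$ is a Dirac, or satisfies $\int(1+t^2)|g(t)|dt<\infty$. We assume that $G$ has no zero on $[-\pi,\pi]$. Any other band of this width can be used after modulation. We also assume that

$$A(\xi)=\sum_k\frac{|a_k|}{1+(t_k-\xi)^2}<\infty .$$

The letter $A$ denotes a known upper bound on $A(\xi)$ at the points $\xi$ under consideration. The stream is *bounded* if one $A$ serves for all $\xi$.

We call (2) a *$(K,T)$-stream* if every half-open interval of length $T$ contains at most $K$ delays. Its rate of innovation is $2K/T$. The model of [1] is the case in which the set of delays is $T$-periodic. Except in Section V we put

$$2K/T=1-\epsilon,\qquad 0<\epsilon\le 1/2. \tag{3}$$

Smaller rates of innovation are covered by decreasing $T$.

A stream has *density* $D$ if the numbers of delays in $[0,r]$ and in $[-r,0]$ are both $Dr+o(r)$. Its rate of innovation is $2D$. Such a stream may contain arbitrarily large and arbitrarily tight clusters.

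## III. Sampling Scheme

### A. The sampling filter

Fix a smooth even function $\Phi$ that equals $1$ for $|\omega|\le\pi(1-\epsilon/4)$ and $0$ for $|\omega|\ge\pi$. Let $\varphi$ be its inverse Fourier transform. We use the filter $s$ with frequency response $\Phi/G$. By Wiener's lemma, $\int(1+t^2)|s(t)|dt<\infty$. The samples are

$$c[n]=(s*x)(n)=\sum_k a_k\varphi(n-t_k). \tag{4}$$

We observe $\tilde c[n]$, where $|\tilde c[n]-c[n]|\le\eta$ for all $n$.

Since $\varphi$ decays rapidly,

$$\sum_n\frac{|\varphi(n-t)|}{1+(n-\xi)^2}\le\frac{C_\epsilon}{1+(t-\xi)^2},
\qquad
\sum_n\frac{|c[n]|}{1+(n-\xi)^2}\le C_\epsilon A. \tag{5}$$

Let $f$ be bandlimited to $|\omega|\le\pi(1-\epsilon/4)$, with $f(t)=O(t^{-2})$. The sampling theorem gives $f(t)=\sum_nf(n)\varphi(n-t)$. By (5) we may interchange summations, and obtain

$$\sum_n c[n]f(n)=\sum_k a_kf(t_k). \tag{6}$$

### B. Processing a window of samples

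Choose an integer $M\ge6/\epsilon$, put $m=\lfloor\epsilon M/6\rfloor$, and define

$$v(u)=\operatorname{sinc}^2\!\Big(\frac{\epsilon u}{8}\Big)\operatorname{sinc}^m\!\Big(\frac{\epsilon u}{2m}\Big).$$

This window is bandlimited to $|\omega|\le3\epsilon/4$, and $v(0)=1$. From $|\operatorname{sinc}u|\le e^{|\operatorname{Im}u|}\min(1,1/|u|)$ we get, for $|\operatorname{Im}u|\le1$,

$$|v(u)|\le\frac{C_\epsilon}{1+|u|^2},
\qquad
|v(u)|\le\frac{C_\epsilon e^{-\epsilon M/6}}{1+|u|^2}\quad\text{if }|u|\ge M. \tag{7}$$

The function we will estimate is

$$F(z)=\sum_k a_k\frac{v(t_k-z)}{z-t_k}. \tag{8}$$

For every $M$, its poles are the delays and its residues are the gains.

Fix $z=\xi+j\zeta$ with $0<|\zeta|\le1$, and let $b=\frac{\pi}{2}(1-\epsilon/2)$. For $Q,R\in PW_b$ put

$$f(t)=v(t-z)\frac{Q(z)R(z)-Q(t)R(t)}{z-t},
\qquad
B(Q,R)=\sum_{|n-\xi|\le M}\tilde c[n]f(n). \tag{9}$$

Then $B$ is a symmetric bilinear form, computed from at most $2M+1$ samples.

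By (1) and Cauchy's estimate, the quotient in (9) is at most $C\|Q\|\|R\|$ for real $t$. The band of $f$ ends at $2b+3\epsilon/4\le\pi(1-\epsilon/4)$, so (6) applies. Bounding the noise and the omitted samples by (5) and (7) gives

$$\Big|B(Q,R)-\sum_ka_kf(t_k)\Big|\le C_\epsilon\bar\eta\,\|Q\|\|R\|,
\qquad
\bar\eta=\eta+Ae^{-\epsilon M/6}.$$

Call $R\in PW_b$ an *annihilator* if $R(z)=1$ and $R(t_k)=0$ whenever $|t_k-\xi|\le M$. For such $R$,

$$\sum_ka_kf(t_k)=F(z)Q(z)-\sum_{|t_k-\xi|>M}a_k\frac{v(t_k-z)}{z-t_k}Q(t_k)R(t_k).$$

By (1) and (7), the last sum is at most $C_\epsilon Ae^{-\epsilon M/6}\|Q\|\|R\|$. We have proved the following.

**Proposition 1.** *There is a constant $C_\epsilon$ such that, with $\lambda=C_\epsilon\bar\eta$, every annihilator $R$ satisfies*

$$|B(Q,R)-F(z)Q(z)|\le\lambda\|Q\|\|R\|\quad\text{for all }Q. \tag{10}$$

## IV. Recovery of the Unknown Delays

### A. Relation to adaptive spectral estimation

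If an annihilator were known, (10) would give $F(z)$. As in the APES spectral estimator [9], we search instead for a function that acts on the data as an annihilator would. Let

$$E(Q,\alpha)=\sup_{\|P\|\le1}|B(Q,P)-\alpha P(z)|,$$

and solve

$$\min_{Q,\alpha}\ E(Q,\alpha)^2+\lambda^2\|Q\|^2\quad\text{subject to }Q(z)=1. \tag{11}$$

The estimate $\hat F(z)$ is the minimizing $\alpha$.

**Proposition 2.** *Let $B$ be a bounded symmetric bilinear form on a Hilbert space of functions in which evaluation at $z$ is bounded. If some $R$ with $R(z)=1$ satisfies (10), then every minimizer of (11) satisfies*

$$|\hat F(z)-F(z)|\le2\lambda\|R\|^2 .$$

*Proof:* By (10) and symmetry, $E(R,F(z))\le\lambda\|R\|$. Hence the minimum in (11) is at most $2\lambda^2\|R\|^2$. For a minimizer $(Q,\alpha)$ we have $Q(z)=R(z)=1$, so

$$|\alpha-F(z)|\le|\alpha-B(Q,R)|+|B(Q,R)-F(z)|\le\big(E(Q,\alpha)+\lambda\|Q\|\big)\|R\|.$$

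By the Cauchy-Schwarz inequality, the bracket is at most $2\lambda\|R\|$. ∎

The minimizer $Q$ need not vanish near the delays, and no Vandermonde matrix is inverted. This is why close delays and weak pulses require no assumptions.

Problem (11) is finite dimensional. Both $E$ and the constraint depend on $Q$ only through its values at $z$ and at the integers in the window. Projecting $Q$ onto the span of the reproducing kernels at these points preserves those values and does not increase the norm. The estimate is therefore computed in the following steps.

1. Let $u_0=z$, and let $u_1,\dots,u_L$ be the integers within distance $M$ of $\xi$.
2. Form the diagonal matrix $\mathbf D$ with entries $d_l=-\tilde c[u_l]\,v(u_l-z)/(z-u_l)$ for $l\ge1$, and $d_0=-\sum_{l\ge1}d_l$.
3. Form the Gram matrix $\mathbf W_{il}=(b/\pi)\operatorname{sinc}\big(b(u_i-u_l^*)\big)$.
4. With $\mathbf p=\mathbf D\mathbf W\mathbf q-\alpha\mathbf e_0$, minimize $\mathbf p^T\mathbf W\mathbf p^*+\lambda^2\mathbf q^H\mathbf W\mathbf q$ over $\mathbf q$ and $\alpha$, subject to $(\mathbf W\mathbf q)_0=1$. Output $\alpha$.

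Here $\mathbf e_0$ is the unit vector of index $0$. Step 4 is a linear least-squares problem and takes $O(M^3)$ arithmetic operations.

### B. Sufficient conditions for recovery

It remains to find annihilators whose norm does not grow with the window. We use the one-variable case of the Ohsawa-Takegoshi extension theorem [10], [11]: *if $\psi$ is subharmonic on $\mathbb C$ and $\psi(z)>-\infty$, then there is an entire function $R_0$ with $R_0(z)=1$ and*

$$\int_{\mathbb C}\frac{|R_0(w)|^2e^{-\psi(w)}}{(1+|w-z|^2)^2}\,d^2w\le Ce^{-\psi(z)}. \tag{12}$$

Define

$$\Pi(z)=\prod_k\max\Big(1,\frac{T}{|z-t_k|}\Big).$$

**Proposition 3.** *Suppose that (3) holds, and that every half-open interval of length $T$ contains at most $K$ of the delays in $[\xi-M,\xi+M]$. Then there is an annihilator with $\|R\|\le C_\epsilon C^K\Pi(z)$.*

*Proof:* All sums in this proof are over the delays in the window. Let

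$$u(w)=\log|w|-\frac1T\int_{-T/2}^{T/2}\log|w-t|\,dt,
\qquad U(w)=\sum_ku(w-t_k).$$

We have

$$\big|u(w)+\log^+(T/|w|)\big|\le C\min(1,T^2/|w|^2).$$

For $|w|\le T$ this follows by rescaling to $T=1$. For $|w|\ge T$ it follows by expanding $\log|1-t/w|$, whose linear term integrates to zero. Summing over the delays gives

$$U(w)\le CK\quad\text{for all }w,\qquad -U(z)\le CK+\log\Pi(z). \tag{13}$$

The Laplacian of $U/2\pi$ consists of unit masses at the delays, minus a measure on the real axis with density at most $K/T$. The Laplacian of $|\operatorname{Im}w|$ is twice Lebesgue measure on the real axis. Hence

$$\psi(w)=2U(w)+2\pi\frac KT|\operatorname{Im}w|$$

is subharmonic. Let $R_0$ be given by (12). Near $t_k$ the weight $e^{-\psi}$ is comparable to $|w-t_k|^{-2}$, which is not integrable. Therefore $R_0(t_k)=0$.

By (12), (13) and the mean value inequality on the unit disc around $w$,

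$$|R_0(w)|\le C^K\Pi(z)(1+|w-z|^2)e^{\pi(1-\epsilon)|\operatorname{Im}w|/2}.$$

Put $R(w)=R_0(w)\operatorname{sinc}^3(\epsilon(w-z)/4)$. Its $L_2$ norm obeys the stated bound, and its exponential type is at most $\pi(1-\epsilon)/2+3\epsilon/4\le b$. By the Paley-Wiener theorem, $R\in PW_b$. ∎

Combining Propositions 1–3 gives our main result.

**Theorem 1.** *Let $x$ be any $(K,T)$-stream satisfying (3), and let $z=\xi+j\zeta$ with $0<|\zeta|\le1$. The estimate (11), computed in $O(M^3)$ operations from the samples with $|n-\xi|\le M$, satisfies*

$$|\hat F(z)-F(z)|\le C_\epsilon C^K\Pi(z)^2\,\bar\eta
\le C_\epsilon\Big(\frac{CK}{|\zeta|}\Big)^{2K}\big(\eta+Ae^{-\epsilon M/6}\big). \tag{14}$$

For the second inequality, note that at most $K$ delays satisfy $|t_k-\xi|<T/2$, and each contributes at most $T/|\zeta|\le4K/|\zeta|$ to $\Pi(z)$. At most $2K$ other delays contribute, each by a factor of at most $2$.

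The constant in (14) does not depend on $M$, on the position of the window, or on the distances between delays. Because the truncation error is exponentially small, the same estimator also works when only the average density is known.

**Theorem 2.** *Let $x$ have density $D$ with $2D<1-\epsilon$, and let $\eta=0$. Let $I$ be an interval of length at most $2$ whose endpoints are not delays, and let $\gamma$ be the circle with diameter $I$. Then, for every integer $l\ge0$, as $M\to\infty$,*

$$\Big|\frac1{2\pi j}\oint_\gamma z^l\hat F(z)\,dz-\sum_{t_k\in I}a_kt_k^l\Big|\le e^{-\epsilon M/6+o(M)}.$$

*Proof:* Fix $\beta>0$, and put $K=\lceil\beta M\rceil$ and $T=2K/(1-\epsilon)$. For large $M$, every subinterval of the window of length at most $T$ contains at most $DT+o(M)\le K$ delays. Thus Proposition 3 applies.

Let $n_z(r)$ count the delays within distance $r$ of $z$. Since $\gamma$ avoids the delays, $n_z(r)\le C'r$ for all $r>0$ and $z\in\gamma$, where $C'$ depends only on the stream and on $I$. Hence

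$$\log\Pi(z)=\int_0^T\frac{n_z(r)}{r}\,dr\le C'T .$$

So there are annihilators with $\log\|R\|\le C''\beta M$ for large $M$, where $C''$ does not depend on $\beta$. As $\beta$ is arbitrary, Propositions 1 and 2 give $|\hat F-F|\le e^{-\epsilon M/6+o(M)}$, uniformly at the nonreal points of $\gamma$. The residue theorem completes the proof. ∎

The limits in Theorem 2 are the power sums of the finitely many pulses in $I$. Prony's method or ESPRIT [12] recovers their delays and gains. The theorem applies almost surely to every stationary ergodic stream with bounded gains and rate of innovation below $1-\epsilon$. This includes the Poisson process, a motivating example in [2].

### C. Recovering the signal and the delays from noisy samples

We first recover weighted sums of the gains, with no separation condition. For $f\in C^{2K+1}(\mathbb R)$ let $\|f\|_K=\sum_{l=0}^{2K+1}\|f^{(l)}\|_{L_1}$.

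**Proposition 4.** *There is $\Gamma=\Gamma(K,\epsilon)$ such that, for every bounded $(K,T)$-stream and every $\eta>0$, the samples yield an estimate of $\sum_ka_kf(t_k)$ with error at most $\Gamma\eta\|f\|_K$.*

*Proof:* Choose $M$ so that $\bar\eta\le2\eta$. Let $\chi$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. Put

$$\tilde f(\xi+j\zeta)=\chi(\zeta)\sum_{l=0}^{2K}f^{(l)}(\xi)\frac{(j\zeta)^l}{l!}.$$

Under $\bar\partial=(\partial_\xi+j\partial_\zeta)/2$ the sum telescopes, so

$$|\bar\partial\tilde f|\le C^K|\zeta|^{2K}\sum_{l\le2K+1}|f^{(l)}(\xi)|.$$

Apply the Cauchy-Pompeiu formula to $\tilde f(z)v(t_k-z)$ at $z=t_k$, and sum over $k$. The sum converges absolutely by (7), and gives

$$\sum_ka_kf(t_k)=-\frac1\pi\int_{\mathbb C}\bar\partial\tilde f(z)\,F(z)\,d^2z .$$

The estimate is this integral with $\hat F$ in place of $F$. The factor $|\zeta|^{2K}$ cancels the singularity in (14), which proves the bound. ∎

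For a smooth pulse, the choice $f=g(t-\cdot)$ recovers $x(t)$ itself, uniformly in $t$.

Individual delays can be estimated in noise only when the pulses are neither too close nor too weak.

**Proposition 5.** *Let a bounded $(K,T)$-stream have delays at least $\Delta\le1$ apart, and gains $|a_k|\ge a$. If $\bar\eta$ is below a positive threshold depending only on $K,\epsilon,\Delta,a,A$, then every pulse is detected, with no false detections, and*

$$|\hat a_k-a_k|\le C_\epsilon C^K\Delta^{1-2K}\bar\eta,
\qquad
|a_k||\hat t_k-t_k|\le C_\epsilon C^K\Delta^{2-2K}\bar\eta .$$

*The cost per sample is at most $C_\epsilon M^3(M+A/(a\Delta))$ operations.*

*Proof:* If $t_k$ is the delay nearest to $\operatorname{Re}z$ and $|\operatorname{Im}z|\le1$, then (7) gives

$$\Big|F(z)-\frac{a_k}{z-t_k}\Big|\le C_\epsilon A/\Delta. \tag{15}$$

Let $\delta$ be a sufficiently small multiple of $a\Delta/A$, the multiple depending only on $\epsilon$. By (15), $|F(\xi+j\delta)|\ge3a/(4\delta)$ when $\xi$ is within $\delta/2$ of a delay. Also $|F(\xi+j\delta)|\le a/(4\delta)$ when $\xi$ is farther than $\Delta/10$ from all delays.

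Mark the points $\xi\in\delta\mathbb Z$ with $|\hat F(\xi+j\delta)|\ge a/(2\delta)$. By (14), for small $\bar\eta$ the marked points form exactly one cluster within $\Delta/10$ of each delay.

Take a marked point $\xi_k$ near $t_k$, and the circle of radius $\Delta/3$ around it. On this circle,

$$a_k=\frac1{2\pi j}\oint F\,dz,
\qquad
a_k(t_k-\xi_k)=\frac1{2\pi j}\oint(z-\xi_k)F\,dz .$$

For $z$ on the circle, the $l$th nearest delay is at distance at least $l\Delta/6$. Therefore

$$\Pi(z)\le4^K\prod_{l\le K}\frac{6T}{l\Delta}\le(C/\Delta)^K .$$

Evaluate both integrals by the trapezoidal rule with $M$ nonreal nodes, using $\hat F$. The function $F$ is analytic and at most $C_\epsilon A/\Delta$ on the annulus $\Delta/6\le|z-\xi_k|\le2\Delta/3$. The two quadrature errors are thus at most $C_\epsilon A2^{-M}$ and $C_\epsilon A\Delta2^{-M}$.

The first inequality in (14) now gives the bound on $\hat a_k$. For small $\bar\eta$ we have $|\hat a_k|\ge|a_k|/2$, and dividing the second integral by the first gives the bound on $\hat t_k$. ∎

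These powers of $\Delta$ are the minimax ones for a single cluster of $K$ pulses [13]. Embedding the cluster in an infinite stream of nearly maximal density does not worsen them.

### D. Time-limited filters

The filter of Section III has infinite length. Truncating it causes aliasing, but the aliased part can be estimated and subtracted.

**Theorem 3.** *Under (3), there is a smooth filter of finite length whose samples at rate $1$ determine every bounded $(K,T)$-stream. From these samples, with noise at most $\eta$, the sequence (4) can be recovered to within $2\eta+CA2^{-i}$ in $i$ iterations.*

*Proof:* The filter $s$ is bandlimited and integrable, so all its derivatives are integrable. Let $s_1(t)=s(t)\chi(t/L)$. Then $\|s_1-s\|_K\to0$ as $L\to\infty$. Convolution with $g$ is bounded in this norm. So for large $L$ we have $s_1*g=\varphi+h$ with $\|h\|_K\le1/(2\Gamma)$, where we may assume $\Gamma\ge1$.

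The observed samples $y[n]$ are within $\eta$ of

$$c[n]+\sum_ka_kh(n-t_k). \tag{16}$$

The sum in (16) is at most $CA(\|h\|_{L_1}+\|h'\|_{L_1})\le CA$. Hence $c^{(0)}=y$ approximates $c$ to within $\eta_0=\eta+CA$.

Given $c^{(i)}$ with error at most $\eta_i$, estimate the sum in (16) for each $n$ by Proposition 4, and subtract it from $y[n]$. The result $c^{(i+1)}$ has error at most $\eta_{i+1}=\eta+\eta_i/2$. This proves the error bound. For $\eta=0$ we obtain $c$ in the limit, and Proposition 4 then determines the stream. ∎

For Diracs, a short explicit kernel even gives exact determination from finitely many samples.

**Proposition 6.** *Under (3), let $c[n]=\sum_ka_kN(t_k-n)$, where $N$ is the cardinal B-spline supported on $[0,2K+1]$. If two $(K,T)$-streams have the same samples for $|n-\xi|\le4K/\epsilon+1$, then they have the same pulses in $|t-\xi|<2K/\epsilon$.*

*Proof:* Let $S$ be the union of the two sets of delays. An interval of length $r$ contains at most $(1-\epsilon)r+2K$ points of $S$.

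Put $n_0=\lfloor\xi-4K/\epsilon\rfloor$, and let $n_-$ maximize $\#(S\cap(n_0,n])-(n-n_0)$ over integers $n\ge n_0$. Then $n_-\le n_0+2K/\epsilon$, and

$$\#(S\cap(n_-,n])\le n-n_-\quad\text{for all integers }n\ge n_- .$$

Symmetrically, there is an integer $n_+\in[\xi+2K/\epsilon,\ \xi+4K/\epsilon+1]$ with $\#(S\cap[n,n_+))\le n_+-n$ for all integers $n\le n_+$.

We assign distinct integers $n\in[n_-,n_+-2K-1]$ to the points $t\in S\cap(n_-,n_+)$ so that $N(t-n)>0$. The admissible integers for $t$ form an interval that moves to the right with $t$. By Hall's theorem it suffices to check that, for any two of the points $t\le t'$, the number of integers in this range with $t-2K-1<n<t'$ is at least $\#(S\cap[t,t'])$. That number is the smallest of

$$\lceil t'\rceil-\lfloor t\rfloor+2K,\quad \lceil t'\rceil-n_-,\quad n_+-\lfloor t\rfloor,\quad n_+-n_--2K .$$

The first is large enough by the counting bound, and the next two by the choice of $n_\pm$. The last is large enough because $n_+-n_-\ge4K/\epsilon$.

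The assignment can be taken increasing. The Schoenberg-Whitney theorem [14] states that, for increasing points and shifts, the matrix $[N(t_i-n_l)]$ is nonsingular when its diagonal is positive. Hence the two streams agree on $(n_-,n_+)$. ∎

## V. The Minimal Sampling Rate

We now consider the critical rate, and streams whose density is irregular.

**Theorem 4.**

1. *Let $2K/T=1$. The samples taken after the ideal low-pass filter on $[-\pi,\pi]$ distinguish all $(K,T)$-streams with $\sum|a_k|^2<\infty$. Here it suffices that $G\ne0$ almost everywhere on the band.*
2. *The samples (4) distinguish all streams with $\limsup_{r\to\infty}\#\{k:|t_k|\le r\}/r<1-\epsilon$.*
3. *Let $2K/T\ge1$. For every filter whose response $\varphi=s*g$ is continuous and satisfies $\sum_n\sup_{[n,n+1]}|\varphi|<\infty$, two different bounded $(K,T)$-streams have the same samples.*

*Proof:* For parts 1 and 2, suppose that two different streams have equal samples. Let their difference have gains $\beta_t$ at points $t\in S$.

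In part 1, $\sum\beta_te^{-j\omega t}$ converges in $L_2(-\pi,\pi)$, since $S$ is a finite union of separated sets, and it vanishes there. Hence

$$\sum_t\beta_tf(t)=0\quad\text{for all }f\in PW_\sigma, \tag{17}$$

with $\sigma=\pi$. In part 2, multiply $\beta_t$ by $\operatorname{sinc}^2(\epsilon(t-t'))$, where $\beta_{t'}\ne0$. The new gains are summable, and by (6) they satisfy (17) with $\sigma=\pi(1-\epsilon)$.

Let $H(z)=\sum_t\beta_t/(z-t)$, and move the origin to a real point that is neither a zero nor a pole of $H$. Apply (17) to $f(t)=(1-e^{\pm j\sigma(z-t)})/(z-t)$, taking the sign of $\zeta=\operatorname{Im}z$. This gives

$$|H(z)|\le e^{-\sigma|\zeta|}\sum_t\frac{|\beta_t|}{|z-t|}\le C'e^{-\sigma|\zeta|}\big(|\zeta|^{-1}+|\zeta|^{-1/2}\big),$$

where in part 1 we used the Cauchy-Schwarz inequality. The mean of $|\zeta|$ on the circle $|z|=r$ is $2r/\pi$. Jensen's formula therefore yields

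$$\sum_{t\in S}\log^+\frac r{|t|}\ \ge\ \frac{2\sigma r}{\pi}+\frac12\log r-O(1). \tag{18}$$

In part 2, the left side is at most $2\rho r+O(1)$ for some $\rho<1-\epsilon$, a contradiction.

In part 1, $S$ is a union of $2K$ sequences with gaps of at least $T$. For each of them there are $\alpha_\pm>0$ with $\alpha_++\alpha_-\ge T$, such that its $l$th point on either side of the origin has modulus at least $\alpha_\pm+lT$, for $l\ge0$. Stirling's formula gives

$$\sum_{l\ge0}\log^+\frac{r}{\alpha+lT}=\frac rT+\Big(\frac12-\frac\alpha T\Big)\log r+O(1).$$

Each sequence thus contributes at most $2r/T+O(1)$. The total is at most $2r+O(1)$, which contradicts (18).

For part 3, the Zak transform $\sum_n\varphi(\tau-n)e^{jn\theta}$ is continuous, and every continuous Zak transform has a zero $(\tau,\theta)$ [15, Ch. 8]. The stream with delays $l-\tau$ and gains $e^{jl\theta}$, $l\in\mathbb Z$, then has zero samples. Its even-indexed part and the negative of its odd-indexed part have equal samples. Both have spacing $2$, so both are $(K,T)$-streams. ∎

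When $2K/T>1$, finite-energy streams cannot be distinguished either, already for periodic delays [16]. The exact condition is therefore $2K/T<1$ for bounded streams, and $2K/T\le1$ for finite-energy streams.

## VI. Related Sampling Problems

### A. Signals with finite rate of innovation

In [1] the rate $2K/T$ is obtained from the periodicity of the delays. Part 1 of Theorem 4 shows that periodicity is not needed for this rate. The same band of the spectrum determines every finite-energy stream with at most $K$ pulses per interval of length $T$. Any excess over this rate gives the local algorithm of Theorem 1.

Theorem 3 and Proposition 6 remove the factor $2K$ lost by the time-limited kernels of [3]. They also dispense with the quiet intervals of [4] and the time slots of [5].

### B. Super-resolution and gap theorems

The algorithms and bounds of [13], [17] concern finitely many pulses, and the convex method of [17] requires a minimal separation. Donoho [8] studied infinite lattice streams under a local counting condition similar to ours. Theorem 1 gives stability of this kind off the grid, at every rate above the critical one, and with an explicit estimator.

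Part 2 of Theorem 4 is a gap theorem of classical type [6], [7], included for completeness. Part 1 refines the same use of Jensen's formula.

### C. Sources of the method

Problem (11) is a regularized form of APES [9], transferred to a reproducing kernel space. Comparing a data-driven filter with an unknown good filter is an idea of Juditsky and Nemirovski [18]. The weights used with (12) follow Berndtsson and Ortega-Cerdà [19]. The integral in Proposition 4 is the Helffer-Sjöstrand formula [20].

## VII. Application

We now identify a time-varying channel from its response to the single pulse $g(t)=2^{1/4}e^{-\pi t^2}$. The received signal is

$$y(t)=\sum_ka_ke^{j2\pi\nu_kt}g(t-t_k),$$

with possibly infinitely many delay-Doppler pairs $w_k=t_k+j\nu_k$. Finitely many paths were treated in [21]. For separated paths, Vlačić, Aubel and Bölcskei [22] showed that the critical density for stable identifiability is $1/2$ per unit area. Our method gives an algorithm up to this density, with no separation.

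Let $h_l$ be the Hermite functions with $h_0=g$, and let $e_l(w)=(\pi^l/l!)^{1/2}w^l$. By [15, Sec. 3.4],

$$\langle y,h_l\rangle=\sum_ka_k'e_l(w_k),
\qquad
a_k'=a_ke^{j\pi t_k\nu_k}e^{-\pi|w_k|^2/2}.$$

The function to be estimated is now $F(z)=\sum_ka_k'/(z-w_k)$.

**Theorem 5.** *Suppose that every disc of radius $\rho$ contains at most $(1-\epsilon)\pi\rho^2/2$ of the points $w_k$, and that $\sum|a_k|\le A$ over every unit disc. Let $\langle y,h_l\rangle$ be known to within $\eta$ for $l<M$. Then, for $0<|z|\le1$ different from all $w_k$, a least-squares problem in $O(M)$ unknowns gives*

$$|\hat F(z)-F(z)|\le C_\epsilon\big(\eta+Ae^{-\epsilon M/6}\big)\prod_k\max\Big(1,\frac{\rho}{|z-w_k|}\Big)^2 .$$

*Proof:* We use the space of entire functions with $\|Q\|^2=\int|Q|^2e^{-b|w|^2}d^2w$, where again $b=\frac\pi2(1-\epsilon/2)$. In this space $|Q(w)|\le\|Q\|e^{b|w|^2/2}$. Hence

$$f(w)=\frac{Q(z)R(z)-Q(w)R(w)}{z-w}=\sum_lf_le_l(w)$$

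satisfies $|f(w)|\le C\|Q\|\|R\|e^{b|w|^2}$. Cauchy's estimate on the circle $|w|^2=l/(2b)$ gives

$$|f_l|\le C(1+l)^{1/4}e^{-\epsilon l/4}\|Q\|\|R\|.$$

The bound $|e_l(w)|\le e^{\pi|w|^2/2}$, used for $l$ and $l+4$, shows that

$$|e_l(w)|e^{-\pi|w|^2/2}\le\frac{C(1+l)^2}{1+|w|^4}.$$

It follows that $\sum_k|a_k'e_l(w_k)|\le CA(1+l)^2$.

Let $B(Q,R)$ be the sum over $l<M$ of $f_l$ times the measured value of $\langle y,h_l\rangle$. By the bounds above, it differs from $\sum_ka_k'f(w_k)$ by at most $C_\epsilon\bar\eta\|Q\|\|R\|$. So (10) holds whenever $R(z)=1$ and $R$ vanishes at all $w_k$. The form depends on $Q$ only through $Q(z)$ and its first $M$ Taylor coefficients, so (11) has $O(M)$ unknowns.

To construct $R$, let

$$u(w)=\log\frac{|w|}{\rho}+\frac12\Big(1-\frac{|w|^2}{\rho^2}\Big)\quad\text{for }|w|<\rho,$$

and $u=0$ elsewhere. Then $-\log^+(\rho/|w|)\le u\le0$. The Laplacian of $u/2\pi$ is a unit mass at $0$ minus the uniform probability measure on the disc. By the density assumption,

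$$\psi(w)=2\sum_ku(w-w_k)+\frac\pi2(1-\epsilon)|w|^2$$

is subharmonic. The function $R=R_0$ given by (12) vanishes at every $w_k$, as in Proposition 3. Since

$$e^{-b|w|^2}\le C_\epsilon e^{-\psi(w)}(1+|w-z|^2)^{-2},$$

we have $\|R\|^2\le C_\epsilon e^{-\psi(z)}$. Finally, $e^{-\psi(z)}$ is at most the product in the statement, and Proposition 2 completes the proof. ∎

The poles and residues of $F$ give the paths in the unit disc. Other regions of the plane are reached by shifting $y$ in time and frequency.

## VIII. Conclusion

We showed that an infinite, aperiodic stream of overlapping pulses can be recovered from uniform samples at any rate above its rate of innovation. One filter suffices, and it may be time limited. With the bandlimited filter, recovery is local, takes polynomial time, and is stable uniformly along the stream. At the rate of innovation itself, finite-energy streams are determined and bounded streams are not.

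Three questions remain. At the critical rate we proved uniqueness but gave no algorithm. For time-limited filters we proved geometric convergence, but did not bound the cost of an iteration. Finally, our operation counts assume exact arithmetic, and the numerical behavior of (11) has yet to be studied.
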